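\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Jorth}{{\langle\perp\rangle}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\mspan}{span}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\proj}{\mathrm{pr}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\rsub}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eigenvector Expansions with Overlapping Parentheses
  and Riccati Equations in Arbitrary Dimension}
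\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
  \parbox{11cm}{\small \textbf{Abstract.}
    The expansion in generalised eigenvectors of a $p$-subordinate
    perturbation of a normal operator with discrete spectrum on finitely many
    rays is shown to converge unconditionally if consecutive parentheses are
    allowed to overlap. The Markus--Matsaev condition $N(r)=O(r^{1-p})$ on the
    counting function is thereby replaced by $\log N(r)=o(r^{1-p})$, which
    holds for elliptic operators in every dimension. The optimal width of the
    overlaps is determined. For Hamiltonian operator matrices this yields a
    description of all bounded solutions of the algebraic Riccati equation by
    generalised eigenvectors, with a rate of approximation, and a
    parametrisation of the selfadjoint solutions. For Schr\"odinger type state
    operators, a local form of the growth condition is proved to be necessary
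    and sufficient.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.}
    Riccati equation, Hamiltonian operator matrix, eigenvector expansion,
    Riesz basis with parentheses, subordinate perturbation, spectral synthesis.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    Primary 47A70, 47A62; Secondary 35P10, 47A15, 47A55, 47N70.}
\end{center}

\section{Introduction}

This article is concerned with the algebraic Riccati equation
\begin{equation}\label{eq:are}
  A^*X+XA+XBX-C=0
\end{equation}
on a Hilbert space $H$, and with the question whether all of its solutions can
be obtained from the generalised eigenvectors of the Hamiltonian
\[T=\pmat{A&B\\C&-A^*}.\]
For matrices this is the theorem of Potter and M\aa rtensson
\cite{potter,martensson}, see also \cite{lancaster-rodman}.

In infinite dimensions, the eigenvector method was developed by Kuiper and
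Zwart \cite{kuiper-zwart} for Riesz-spectral $T$, and by Wyss \cite{wyss} for
unbounded $B,C$ and Hamiltonians having a Riesz basis with parentheses of
generalised eigenvectors. Such a basis is provided by the theorem of Markus and
Matsaev \cite{markus,wyss-psub}. It applies if $A$ is normal with eigenvalues
on finitely many rays, $B$ and $C$ are $p$-subordinate to $A$ with $p<1$, and
the counting function $N$ of the eigenvalues of $A$ satisfies
\begin{equation}\label{eq:mm}
  \liminf_{r\to\infty}\frac{N(r)}{r^{1-p}}<\infty.
\end{equation}
For an elliptic operator of order $m$ in dimension $d$ and a perturbation of
order $l$, this means $d\leq m-l$. The heat and Schr\"odinger equations in three
dimensions and the wave equation in two dimensions are thus excluded, even for
bounded $B,C$. Later basis theorems, e.g.\
\cite{shkalikov,mityagin-siegl,mityagin-siegl2}, also rely on sparse or well
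separated eigenvalues. Methods which do without eigenvectors
\cite{langer-ran-rotten,tretter-wyss,wyss-dichot,ji-wang} lead to distinguished
solutions or invariant subspaces, but not to a list of all of them.

We show that the restriction on the dimension disappears if consecutive
parentheses may overlap. The terms of the formal expansion which belong to an
overlap are divided between the two parentheses by explicit weights, and all
other terms are left unchanged. The resulting series converges unconditionally
for every vector provided that
\begin{equation}\label{eq:logn}
  \liminf_{r\to\infty}\frac{\log N(r)}{r^{1-p}}=0.
\end{equation}
In fact a local version of this, condition \eqref{eq:cond} below, is enough.
If $N$ grows polynomially, an overlap at $|\lambda|=r$ needs only the width
$O(r^p\log r)$, which is optimal. The partial sums converge at the same rate as
for a normal operator. The result also covers every generator of a $C_0$-group
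whose resolvent lies in a Schatten class, without the gap conditions of
\cite{xu-yung,zwart}.

For the Riccati equation we obtain the theorem of Potter and M\aa rtensson in
any space dimension. Every bounded solution is generated by generalised
eigenvectors of $T$; for polynomial $N$, those with $|\lambda|\leq r$ determine
it on $\mdef(A)$ up to an error $O(r^{-1})$. For nonnegative $B,C$ and under the
Hautus condition, we parametrise all selfadjoint solutions, bounded or not,
whose graph is invariant under the resolvent of $T$. We also extend the relations
\begin{equation}\label{eq:willems}
  X_-\leq X\leq X_+,\qquad X=X_+P+X_-(I-P)
\end{equation}
of Willems \cite{willems}, which were studied for operators in
\cite{iftime-zwart-curtain,wyss}. Finally we determine the exact scope of the
method for $A=iG$ with $G\geq I$. If \eqref{eq:cond} fails, then for suitable
uniformly positive $B=C$ there is a continuum of bounded selfadjoint solutions
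whose graphs all contain the same generalised eigenvectors.

Beyond the range of \eqref{eq:mm}, three properties are classical when $N$ grows
polynomially: completeness (Keldysh, see \cite{gohberg-krein}), spectral
synthesis (Markus \cite{markus-synth}), and Abel summability (Lidskii,
Katsnelson, Matsaev, see \cite{lidskii,agranovich,shkalikov}). In Abel
summation every term is multiplied by a factor $e^{-t\lambda^\alpha}$, an
infinite series is summed, and then $t\to0$; this does not produce a convergent
expansion. For polynomial $N$, the qualitative part of our results on
\eqref{eq:are} could be derived from spectral synthesis as well. Completeness
for faster growth was investigated by Matsaev and Mogul'skii
\cite{matsaev-mogulskii} in the setting of weak perturbations. Our proof uses
the artificial spectral gap of Markus and Matsaev \cite{markus}. The idea of
separating spectrum by functions of double exponential decay goes back to
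Levinson and to Lyubich and Matsaev \cite{lyubich-matsaev}.

The article is organised as follows. Section~\ref{sec:overlap} introduces
expansions with overlapping parentheses and derives the description of
invariant subspaces. Section~\ref{sec:res} contains two resolvent estimates,
which lead to the main expansion result, Theorem~\ref{theo:exp}, in
Section~\ref{sec:exp}. The solutions of \eqref{eq:are} are described in
Sections~\ref{sec:sol} and~\ref{sec:bnd}, see Theorems~\ref{theo:class},
\ref{theo:potter} and~\ref{theo:willems}. In Section~\ref{sec:sharp} we prove
that the growth condition and the width of the overlaps are sharp.
Section~\ref{sec:exam} treats partial differential operators.

\section{Expansions with overlapping parentheses}
\label{sec:overlap}

Let $T$ be an operator with compact resolvent $R_T(z)=(T-z)^{-1}$ on a Hilbert
space $V$. For $\lambda\in\sigma(T)$ we write $\rsub(\lambda)$ for the root
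subspace and $P_\lambda$ for the Riesz projection onto it. If $f$ is
holomorphic near $\lambda$, then $f(T)P_\lambda$ is defined by the functional
calculus on the finite-dimensional space $\rsub(\lambda)$. For a simple
eigenvalue it equals $f(\lambda)P_\lambda$. The letter $c$ denotes positive
constants which may change from line to line.

\begin{definition}\label{def:overlap}
  Let $r_1^-<r_1^+\leq r_2^-<r_2^+\leq\dots$ be radii tending to infinity, none
  of which is the modulus of an eigenvalue. Consider finite rank operators
  \[F_k=\sum_{|\lambda|<r_k^-}P_\lambda
    +\sum_{r_k^-<|\lambda|<r_k^+}f_k(T)P_\lambda,
    \qquad E_k=F_k-F_{k-1},\]
  where $F_0=0$ and $f_k$ is holomorphic near the eigenvalues concerned. We say
  that $(E_k)_{k\geq1}$ is an \emph{expansion with overlapping parentheses} for
  $T$ if
  \[x=\sum_{k=1}^\infty E_kx\]
  with unconditional convergence for every $x\in V$. The intervals
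  $[r_k^-,r_k^+]$ are called the \emph{overlaps}.
\end{definition}

Thus $E_kx$ is a finite sum of generalised eigenvectors with
$r_{k-1}^-<|\lambda|<r_k^+$, where $r_0^-=-1$. Each eigenvalue contributes to at
most two consecutive parentheses. If the overlaps contain no eigenvalue moduli,
then the ranges of the $E_k$ form a finitely spectral Riesz basis of subspaces
in the sense of \cite{wyss}. The characteristic inequality of such a basis
holds in general:

\begin{prop}\label{prop:frame}
  For an expansion with overlapping parentheses we have
  \[c^{-1}\sum_{k=1}^\infty\|E_kx\|^2\leq\|x\|^2
    \leq c\sum_{k=1}^\infty\|E_kx\|^2,\qquad x\in V.\]
\end{prop}
\begin{proof}
  By the uniform boundedness principle, all finite sums $\sum\pm E_k$ have norm
  at most some $M$. Averaging over the signs gives
  $\sum_k\|E_kx\|^2\leq M^2\|x\|^2$, and likewise for $E_k^*$. Since $E_jE_k=0$
  for $|j-k|\geq2$, we have $E_k=(E_{k-1}+E_k+E_{k+1})E_k$ with $E_0=0$. Hence
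  \[\|x\|^2=\sum_k\bigl(E_kx\big|(E_{k-1}+E_k+E_{k+1})^*x\bigr)
    \leq3M\|x\|\Bigl(\sum_k\|E_kx\|^2\Bigr)^{1/2}.\qedhere\]
\end{proof}

We call a closed subspace \emph{properly invariant} if it is invariant under
$R_T(z)$ for some $z\in\varrho(T)$. As $\varrho(T)$ is connected, it is then
invariant under all $R_T(z)$, see \cite[Lemma~3.11]{wyss}.

\begin{prop}\label{prop:synth}
  Suppose that $T$ has an expansion with overlapping parentheses. Then
  \[U=\overline{\sum_{\lambda\in\sigma(T)}W_\lambda},\qquad
    W_\lambda=U\cap\rsub(\lambda)\]
  is a one-to-one correspondence between properly invariant subspaces $U$ and
  families of $T$-invariant subspaces $W_\lambda\subset\rsub(\lambda)$. Moreover
  $F_kU\subset\sum_{|\lambda|<r_k^+}W_\lambda$ and
  $T(U\cap\mdef(T))\subset U$.
\end{prop}
\begin{proof}
  If $U$ is properly invariant, then $P_\lambda U\subset U$. So
  $W_\lambda=P_\lambda U$, and this finite-dimensional space is invariant under
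  $T$ and under $f_k(T)P_\lambda$. For $x\in U$ we get
  $F_kx\in\sum_{|\lambda|<r_k^+}W_\lambda$ and $F_kx\to x$. If also
  $x\in\mdef(T)$, then $Tx=\lim F_kTx=\lim TF_kx\in U$. Conversely, for any such
  family the closure $U$ of $\sum W_\lambda$ is properly invariant, and
  $P_\lambda U=W_\lambda$ by continuity of $P_\lambda$.
\end{proof}

\section{Resolvent estimates for subordinate perturbations}
\label{sec:res}

In this section and the next, $G$ is a normal operator on $V$ with compact
resolvent whose eigenvalues lie on a union
$\Sigma=\bigcup_{j=1}^me^{i\theta_j}[0,\infty)$ of distinct rays. We fix
$0\leq p<1$ and put $T=G+S$, where $S$ is \emph{$p$-subordinate} to $G$. By this
we mean that $\mdef(G)\subset\mdef(S)$ and
\[\|Sx\|\leq b\|x\|^{1-p}\bigl(\|x\|+\|Gx\|\bigr)^p,\qquad x\in\mdef(G).\]
Let $N(r)=N(r,G)$ be the number of eigenvalues $\mu$ of $G$ with $|\mu|\leq r$,
and let $n_a(s)$ be the number of those with
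$\bigl||\mu|^{1-p}-s\bigr|\leq a$, both counted with multiplicity. Our growth
condition is
\begin{equation}\label{eq:cond}
  \liminf_{s\to\infty}\frac{\log(1+n_a(s))}{s}=0
  \qquad\text{for every }a>0.
\end{equation}
It follows from \eqref{eq:logn}, and it is not needed in the present section.

Let $h\geq\max\{1,12b\}$. Choose $r_*\geq1$ such that $hr_*^{p-1}$ is smaller
than $1/2$ and smaller than half of the angle between any two of the rays. The set
\[\Omega=\{z\,|\,|z|<r_*\}\cup\bigcup_{j=1}^m
  \bigl\{re^{i\theta}\,\big|\,r\geq r_*,\ |\theta-\theta_j|<hr^{p-1}\bigr\}\]
consists of a disc and $m$ disjoint \emph{arms}. With $d(z)=\dist(z,\Sigma)$ we
have $\|R_G(z)\|\leq1/d(z)$ and $\|GR_G(z)\|\leq1+|z|/d(z)$. Therefore
\begin{equation}\label{eq:SR}
  \|SR_G(z)\|\leq\frac{3b|z|^p}{d(z)},\qquad |z|\geq1,\ z\notin\Sigma.
\end{equation}
For $z\notin\Omega$ we have $d(z)\geq h|z|^p/2$ and so $\|SR_G(z)\|\leq1/2$. It
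follows that $T$ has a compact resolvent, $\sigma(T)\subset\Omega$, and
\begin{equation}\label{eq:RT}
  R_T(z)=R_G(z)\bigl(I+SR_G(z)\bigr)^{-1},\qquad
  \|R_T(z)\|\leq\frac{4}{h|z|^p},\qquad z\notin\Omega.
\end{equation}

\begin{lemma}\label{lem:boundary}
  There is a constant $c_1$, depending only on $b$, $p$ and $m$, such that
  \[\int_{\partial\Omega}\bigl|\bigl((R_T(z)-R_G(z))x\big|y\bigr)\bigr|\,|dz|
    \leq c_1h^{p-1}\|x\|\|y\|,\qquad x,y\in V.\]
\end{lemma}
\begin{proof}
  In this proof $c$ depends only on $b,p,m$. The part of $\partial\Omega$ in any
  disc of radius $\rho$ has length at most $c\rho$. Let $\mu\in\Sigma$ and
  $z\in\partial\Omega$. Then $|z-\mu|\geq h|z|^p/2$, and if $|z|<|\mu|/2$, also
  $|z-\mu|\geq|\mu|/2\geq h|\mu|^p$. Hence
  $\delta=\dist(\mu,\partial\Omega)\geq\frac h4\max\{1,|\mu|^p\}$. Using
  $|z|^p\leq|z-\mu|^p+|\mu|^p$ and summing over dyadic annuli around $\mu$, we
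  find
  \begin{equation}\label{eq:kernel}
    \int_{\partial\Omega}\frac{|z|^p\,|dz|}{|z-\mu|^2}
    \leq c\bigl(\delta^{p-1}+|\mu|^p\delta^{-1}\bigr)\leq ch^{p-1}.
  \end{equation}
  By the spectral theorem,
  $\int_{\partial\Omega}|z|^p\|R_G(z)x\|^2|dz|\leq ch^{p-1}\|x\|^2$, and the same
  holds for $R_G(z)^*$. The inequality
  $\alpha^{1-p}\beta^p\leq|z|^p\alpha+|z|^{p-1}\beta$ yields
  \[\|SR_G(z)x\|\leq3b|z|^p\|R_G(z)x\|+b|z|^{p-1}\|x\|.\]
  Together with \eqref{eq:kernel} for $\mu=0$ this gives
  \[\int_{\partial\Omega}|z|^{-p}\|SR_G(z)x\|^2|dz|\leq ch^{p-1}\|x\|^2.\]
  Since $R_T-R_G=-R_G(I+SR_G)^{-1}SR_G$, the integrand in the assertion is at
  most $2\|SR_G(z)x\|\|R_G(z)^*y\|$. The Cauchy--Schwarz inequality completes
  the proof.
\end{proof}

To cross the arms of $\Omega$ we need two classical facts. First, if $Y$ has
rank at most $n$, then $|\det(I-Y)|\leq(1+\|Y\|)^n$, and if the determinant is
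nonzero,
\begin{equation}\label{eq:det}
  \|(I-Y)^{-1}\|\leq\frac{(1+\|Y\|)^n}{|\det(I-Y)|},
\end{equation}
see \cite[Theorem~V.5.1]{gohberg-krein}. The second is the minimum modulus
theorem \cite[Chapter~I, Theorem~11]{levin}: For every $\eta>0$ there is
$c(\eta)$ such that every function $f$ which is holomorphic for $|z|\leq2eR$
with $f(0)=1$ and $|f|\leq M$ satisfies $|f(z)|\geq M^{-c(\eta)}$ for
$|z|\leq R$, except on discs whose radii add up to at most $\eta R$.

\begin{lemma}\label{lem:cut}
  Put $n(s)=n_{20h}(s)$. There is a constant $c_2$ with the following property.
  For every sufficiently large integer $s$ there exists $t_s$ with
  $s<t_s^{1-p}<s+1$ such that the circle $|z|=t_s$ lies in
  $\varrho(T)\cap\varrho(G)$ and its intersection $\gamma_s$ with $\Omega$
  satisfies
  \[\int_{\gamma_s}\bigl(\|R_T(z)\|+\|R_G(z)\|\bigr)|dz|\leq e^{c_2(1+n(s))}.\]
\end{lemma}
\begin{proof}
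  Let $r=s^{1/(1-p)}$, $\rho=hr^p$ and $n=n(s)$. Every $t\in(r,r+r^p)$ satisfies
  $s<t^{1-p}<s+1$. Fix $j$ and consider the point
  $z_j=r\exp(i\theta_j+ihr^{p-1})\in\partial\Omega$. The part of the $j$-th arm
  with $r\leq|z|\leq r+r^p$ is contained in the disc $|z-z_j|\leq3\rho$.

  Let $Q$ be the spectral projection of $G$ for the disc $|z-z_j|\leq18\rho$.
  For large $s$ its rank is at most $n$. Put $K=36\rho\,Q$, $G'=G+K$ and
  $T'=T+K$. Then $G'$ is normal and has no spectrum in $|z-z_j|<18\rho$. For
  $|z-z_j|\leq17\rho$ and large $s$ it follows that
  \[\|R_{G'}(z)\|\leq\frac1\rho,\qquad
    \|R_{G'}(z)\|+\|GR_{G'}(z)\|\leq\frac{2r}{\rho},\qquad
    \|SR_{G'}(z)\|\leq\frac{2b}{h}\leq\frac12.\]
  So $\|R_{T'}(z)\|\leq2/\rho$, and
  \[T-z=\bigl(I-Y(z)\bigr)(T'-z),\qquad Y(z)=KR_{T'}(z),\qquad\|Y(z)\|\leq72.\]
  The function $D(z)=\det(I-Y(z))$ is holomorphic on this disc and $|D|\leq73^n$.
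  At the centre we have $(I-Y(z_j))^{-1}=I+KR_T(z_j)$, and
  $\|KR_T(z_j)\|\leq144$ by \eqref{eq:RT}. Hence $|D(z_j)|\geq145^{-n}$.

  We apply the minimum modulus theorem to $D/D(z_j)$ with $R=3\rho$ and
  $\eta=1/(12mh)$. In view of \eqref{eq:det},
  \[\|R_T(z)\|\leq\frac2\rho\,e^{cn}\qquad\text{for }|z-z_j|\leq3\rho,\]
  except on discs whose radii add up to at most $r^p/(4m)$.

  The radii $t$ for which the circle $|z|=t$ meets an exceptional disc of some
  arm form a set of measure at most $r^p/2$. Those $t\in(r,r+r^p)$ which are
  closer than $r^p/(8+8n)$ to the modulus of an eigenvalue of $G$ form a set of
  measure at most $r^p/4$. We choose $t_s\in(r,r+r^p)$ outside both sets. Then
  $\|R_G(z)\|\leq(8+8n)r^{-p}$ on $\gamma_s$. As $\gamma_s$ has length at most
  $4m\rho$, the estimate follows.
\end{proof}

\section{The expansion theorem}
\label{sec:exp}

\begin{theo}\label{theo:exp}
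  Let $T=G+S$ be as in Section~\ref{sec:res}. If \eqref{eq:cond} holds, then $T$
  has an expansion with overlapping parentheses.

  More precisely, there are constants $a,\kappa,s_0$ such that for all integers
  $s_0\leq s_1^-<s_1^+\leq s_2^-<s_2^+\leq\dots$ with
  \begin{equation}\label{eq:windows}
    s_k^+-s_k^-\geq\kappa\log\bigl(s_k^++n_a(s_k^-)+n_a(s_k^+)\bigr)
  \end{equation}
  there is an expansion with $s_k^\pm<(r_k^\pm)^{1-p}<s_k^\pm+1$ and the
  following properties:
  \begin{itemize}
  \item[(i)] For every integer $l\geq1$ there is a constant $c$ such that
    \[\|x-F_kx\|\leq c\,(r_k^-)^{-l}\bigl(\|x\|+\|T^lx\|\bigr),
      \qquad x\in\mdef(T^l),\ k\geq1.\]
  \item[(ii)] Let $(v_j)$ be an orthonormal basis with $Gv_j=\mu_jv_j$. Let $x_j$
    be the sum of $E_kv_j$ over the one or two indices $k$ with
    $r_{k-1}^-<|\mu_j|<r_k^+$. Then $(x_j)$ is a Riesz basis of\, $V$.
  \end{itemize}
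\end{theo}
\begin{proof}
  If \eqref{eq:cond} holds, then it also holds along the integers, since $a$ may
  be increased by one. For any $s_k^-$ we can then find $s_k^+$ satisfying
  \eqref{eq:windows}. So it suffices to prove the second part.

  \emph{Step 1: The cut-off function.} For $|\Imag w|<\pi/2$ let
  \[\phi(w)=\int_0^\infty e^{-\cosh(w+t)}dt\bigg/
    \int_{-\infty}^\infty e^{-\cosh t}dt.\]
  This function is holomorphic and satisfies $\phi(w)+\phi(-w)=1$. For
  $|\Imag w|\leq1$ we have $\Real\cosh w\geq e^{|\Real w|}/4$. Hence there is an
  absolute constant $c_0\geq1$ such that in this strip
  \begin{equation}\label{eq:phi}
    |\phi(w)|\leq c_0,\qquad
    |\phi(w)|\leq c_0\exp\bigl(-e^{\Real w}/4\bigr)\quad\text{if }\Real w\geq0.
  \end{equation}
  Put $\delta=1/(8c_0+8)$. We fix $h\geq\max\{1,12b\}$ with
  $c_1h^{p-1}\leq\delta$, and with it the set $\Omega$ and the radii $t_s$. Let
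  $a=20h$, $\kappa=4h$ and $r_k^\pm=t_{s_k^\pm}$.

  On the $j$-th arm let $\zeta(z)=(e^{-i\theta_j}z)^{1-p}$. Then
  $\bigl|\zeta(z)-|z|^{1-p}\bigr|\leq h$ there, and in particular
  $|\Imag\zeta(z)|\leq h$. For $z\in\overline\Omega$ we define
  \begin{equation}\label{eq:fk}
    f_k(z)=\begin{cases}
      1,&|z|<r_k^-,\\
      \phi\bigl(\frac1h\bigl(\zeta(z)-\frac12(s_k^-+s_k^+)\bigr)\bigr),
        &r_k^-<|z|<r_k^+,\\
      0,&|z|>r_k^+.\end{cases}
  \end{equation}
  Let $F_k$ and $E_k$ be the corresponding operators from
  Definition~\ref{def:overlap}.

  \emph{Step 2: Piecewise holomorphic functions.} Suppose that $\Omega$ is
  divided into pieces by finitely many of the $\gamma_s$. Let $f$ vanish on the
  unbounded pieces and extend holomorphically from each bounded piece to a
  neighbourhood of its closure. We put $f(T)=\sum_\lambda f(T)P_\lambda$, which
  is a finite sum. Adding the Cauchy integrals for the bounded pieces, we obtain
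  \begin{equation}\label{eq:cauchy}
    f(T)=\frac{i}{2\pi}\int_{\partial\Omega}f(z)R_T(z)\,dz
    +\frac{i}{2\pi}\sum_s\int_{\gamma_s}[f](z)R_T(z)\,dz.
  \end{equation}
  Here $\gamma_s$ is oriented counterclockwise, and the jump $[f]$ is the inner
  minus the outer boundary value. The same formula holds for $G$.
  Lemmas~\ref{lem:boundary} and~\ref{lem:cut} therefore imply
  \begin{equation}\label{eq:calc}
    \|f(T)-f(G)\|\leq\delta\sup|f|+\omega(f),\qquad
    \omega(f)=\sum_se^{c_2(1+n(s))}\sup_{\gamma_s}\bigl|[f]\bigr|.
  \end{equation}
  Moreover $\|f(G)\|\leq\sup|f|$ since $G$ is normal.

  \emph{Step 3: The jumps of $f_k$.} Let $M=s_k^++n(s_k^-)+n(s_k^+)$. On
  $\gamma_{s_k^\pm}$, the argument $w$ of $\phi$ in \eqref{eq:fk} satisfies
  \[\pm\Real w\geq\frac{s_k^+-s_k^-}{2h}-2\geq2\log M-2.\]
  By \eqref{eq:phi} and $4e^2<30$, both jumps of $f_k$ are at most
  $c_0e^{-M^2/30}$. If $s_0$ is large enough, we thus have
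  \begin{equation}\label{eq:jumps}
    \omega(f_k)\leq2c_0e^{c_2M-M^2/30}\leq e^{-s_k^+},\qquad
    \sum_{k=1}^\infty\omega(f_k)\leq\delta.
  \end{equation}

  \emph{Step 4: Uniform bounds.} Let $(\eps_k)$ be a finitely supported sequence
  with $|\eps_k|\leq1$. With $f_0=0$ consider
  \[f=\sum_k\eps_k(f_k-f_{k-1})=\sum_k(\eps_k-\eps_{k+1})f_k.\]
  At each point at most two terms of the first sum are nonzero, and
  $\sup|f|\leq2c_0$. The second sum shows that $\omega(f)\leq2\delta$. Hence
  \eqref{eq:calc} yields
  \begin{equation}\label{eq:uncond}
    \Bigl\|\sum_k\eps_k\bigl(E_k-(f_k-f_{k-1})(G)\bigr)\Bigr\|\leq\frac14,
    \qquad\Bigl\|\sum_k\eps_kE_k\Bigr\|\leq2c_0+\frac14.
  \end{equation}

  \emph{Step 5: Convergence.} Fix $z_0\notin\overline\Omega$ and apply
  \eqref{eq:cauchy} to $f_k(z)(z-z_0)^{-2}$. The integrals over the $\gamma_s$
  tend to zero as $k\to\infty$ by \eqref{eq:jumps}. Dominated convergence gives
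  \[F_kR_T(z_0)^2\to\frac{i}{2\pi}\int_{\partial\Omega}
    \frac{R_T(z)}{(z-z_0)^2}\,dz=R_T(z_0)^2.\]
  The last equality is the residue theorem on the complement of $\Omega$, where
  $R_T$ is bounded. The range of $R_T(z_0)^2$ is dense and the $F_k$ are
  uniformly bounded by \eqref{eq:uncond}. So $F_k\to I$ strongly, and in
  particular $\sum_\lambda\rsub(\lambda)$ is dense. For $x$ in this subspace the
  series $\sum_kE_kx$ is finite. By \eqref{eq:uncond}, $\sum_k\eps_kE_kx$ then
  converges for every $x\in V$ and every bounded sequence $(\eps_k)$. This is
  unconditional convergence.

  \emph{Step 6: Proof of (i) and (ii).} For $k'>k$, the function
  $f(z)=(f_{k'}(z)-f_k(z))(z-z_0)^{-l}$ vanishes for $|z|<r_k^-$. Thus
  $\sup|f|+\omega(f)\leq c(r_k^-)^{-l}$, and \eqref{eq:calc} gives
  $\|(F_{k'}-F_k)R_T(z_0)^l\|\leq c(r_k^-)^{-l}$. Letting $k'\to\infty$, we
  obtain (i).

  Let $Q_k$ be the spectral projection of $G$ for $r_{k-1}^-<|z|<r_k^+$ and put
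  $D_k=E_k-(f_k-f_{k-1})(G)$. The operator $\sum_{k\leq k'}D_kQ_k$ is the average
  of
  \[\Bigl(\sum_{k\leq k'}\eps_kD_k\Bigr)\Bigl(\sum_{k\leq k'}\eps_kQ_k\Bigr)\]
  over all signs $\eps_k=\pm1$. The two factors have norm at most $1/4$ and $2$,
  respectively. For fixed $j$ and large $k'$ this operator maps $v_j$ to
  $x_j-v_j$. Hence $v_j\mapsto x_j$ extends to an operator $\Xi$ with
  $\|\Xi-I\|\leq1/2$, which proves (ii).
\end{proof}

\begin{coroll}\label{coroll:poly}
  If $N(r)=O(r^\alpha)$ for some $\alpha$, then $T$ has an expansion with
  overlapping parentheses such that
  \[r_k^+-r_k^-\leq c\,(r_k^-)^p\log r_k^-.\]
  The overlaps may be chosen adjacent, $r_k^+=r_{k+1}^-$, or arbitrarily far
  apart. Moreover, $V$ has a Riesz basis $(x_j)$ in which $x_j$ is a sum of
  generalised eigenvectors of\, $T$ for eigenvalues $\lambda$ with
  \[\bigl||\lambda|-|\mu_j|\bigr|\leq c\,(2+|\mu_j|)^p\log(2+|\mu_j|).\]
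\end{coroll}
\begin{proof}
  Since $n_a$ grows polynomially, \eqref{eq:windows} holds for
  $s_k^+=s_k^-+\lceil\kappa'\log s_k^-\rceil$ if $\kappa'$ and then $s_1^-$ are
  chosen large. For the last assertion use adjacent overlaps in
  Theorem~\ref{theo:exp}(ii).
\end{proof}

\begin{coroll}\label{coroll:group}
  Let $T$ generate a $C_0$-group on a Hilbert space, and let its resolvent belong
  to some Schatten class of finite order. Then $T$ has an expansion with
  overlapping parentheses such that $r_k^+-r_k^-\leq c\log r_k^-$.
\end{coroll}
\begin{proof}
  By a theorem of Haase \cite{haase}, there is an equivalent scalar product for
  which $T$ is the sum of a skew-selfadjoint operator $G$ and a bounded operator.
  The resolvent of $G$ lies in the same Schatten class, so
  Corollary~\ref{coroll:poly} applies with $p=0$.
\end{proof}

\begin{remark}
  Perturbations in the form sense are covered too. Let $(V_\alpha)$ be the
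  Hilbert scale of $I+|G|$, and let $S:V_\beta\to V_{-\alpha}$ be bounded with
  $\alpha,\beta\geq0$ and $p=\alpha+\beta<1$. Then Theorem~\ref{theo:exp} applies
  on the space $V_{-\alpha}$. As the $E_k$ commute with $T$, the expansion also
  converges unconditionally in $\mdef(T)=V_{1-\alpha}$, and by interpolation
  in $V$.
\end{remark}

\section{Solutions of the Riccati equation}
\label{sec:sol}

\begin{definition}\label{def:ham}
  Let $A_0$ be a normal operator on $H$ with compact resolvent whose eigenvalues
  lie on finitely many rays from the origin and satisfy \eqref{eq:cond}. We call
  \[T=\pmat{A&B\\C&-A^*},\qquad\mdef(T)=\mdef(A_0)\times\mdef(A_0),\]
  a \emph{subordinate Hamiltonian} if $\mdef(A)=\mdef(A^*)=\mdef(A_0)$, the
  operators $B$ and $C$ are symmetric, and $A-A_0$, $A^*-A_0^*$, $B$, $C$ are
  $p$-subordinate to $A_0$. It is \emph{nonnegative} if $B,C\geq0$.
\end{definition}

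Such a $T$ is a $p$-subordinate perturbation of
$G=\operatorname{diag}(A_0,-A_0^*)$. Hence $T$ and $A$ have compact resolvents,
and Theorem~\ref{theo:exp} and Proposition~\ref{prop:synth} apply to $T$.

We call a closed operator $X$ on $H$ a \emph{proper solution} if its graph
$\Gamma(X)$ is properly invariant. By Proposition~\ref{prop:synth}, it then
satisfies
\[X(Au+BXu)=Cu-A^*Xu,\qquad u\in\mdef(A)\cap X^{-1}\mdef(A^*),\]
and this domain is a core for $X$. If $T$ has a finitely spectral Riesz basis of
subspaces, the proper solutions are those with compatible graph, see
\cite[Lemma~3.8, Proposition~3.12]{wyss}. We shall see in
Theorem~\ref{theo:potter} that a bounded operator is a proper solution exactly
if it satisfies \eqref{eq:are} on all of $\mdef(A)$.

As in \cite{langer-ran-rotten,wyss} we use two indefinite inner products. For
$x=(u,v)$ and $\tilde x=(\tilde u,\tilde v)$ they are given by
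\[\braket{x}{\tilde x}=i(u|\tilde v)-i(v|\tilde u),\qquad
  [x|\tilde x]=(u|\tilde v)+(v|\tilde u).\]
Orthogonal complements $U^\Jorth$ and neutrality, $U\subset U^\Jorth$, always
refer to the first one. An operator $X$ is selfadjoint if and only if
$\Gamma(X)=\Gamma(X)^\Jorth$, see \cite[Lemma~6.2]{wyss}. For
$x,\tilde x\in\mdef(T)$ we have
\begin{equation}\label{eq:krein}
  \braket{Tx}{\tilde x}=-\braket{x}{T\tilde x},\qquad
  \Real[Tx|x]=(Bv|v)+(Cu|u).
\end{equation}
The first identity implies
$\braket{R_T(z)x}{\tilde x}=-\braket{x}{R_T(-\bar z)\tilde x}$ for
$z,-\bar z\in\varrho(T)$. Consequently $U^\Jorth$ is properly invariant whenever
$U$ is, $\sigma(T)$ is symmetric about $i\bbR$, and
$\braket{P_\lambda x}{\tilde x}=\braket{x}{P_{-\bar\lambda}\tilde x}$. So
$\braket{\cdot}{\cdot}$ puts $\rsub(\lambda)$ in duality with
$\rsub(-\bar\lambda)$ and makes it orthogonal to all other root subspaces.

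From now on we use the Hautus condition
\begin{equation}\label{eq:hautus}
  \ker(A^*-\lambda)\cap\ker B=\{0\}\qquad\text{for all }\lambda\in\bbC.
\end{equation}
Note that for $B\geq0$, the equality $(Bv|v)=0$ implies $Bv=0$ by the
Cauchy--Schwarz inequality, and similarly for $C$.

\begin{lemma}\label{lem:imag}
  Let $T$ be a nonnegative subordinate Hamiltonian satisfying \eqref{eq:hautus}.
  For $\lambda\in\sigma(T)\cap i\bbR$ let $M_\lambda$ be the largest
  $T$-invariant subspace of $\rsub(\lambda)\cap(H\times\{0\})$. Then $M_\lambda$
  is the unique $T$-invariant subspace $W$ with
  $W=W^\Jorth\cap\rsub(\lambda)$.
\end{lemma}
\begin{proof}
  We first show the following. If $M\subset M_\lambda$ is a subspace and
  $x=(u,v)\in M^\Jorth\cap\rsub(\lambda)$ satisfies $(T-\lambda)x\in M$, then
  $x\in M_\lambda$. Indeed, $(T-\lambda)x=(w,0)$ with $(w|v)=0$, and so
  \[(Bv|v)+(Cu|u)=\Real[(T-\lambda)x|x]=\Real(w|v)=0.\]
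  Hence $Bv=Cu=0$. The second component of $(T-\lambda)x$ then gives
  $(A^*+\lambda)v=0$, and $v=0$ by \eqref{eq:hautus}. Thus $M_\lambda+\bbC x$ is
  an invariant subspace of $H\times\{0\}$, that is, $x\in M_\lambda$.

  Since $T-\lambda$ is nilpotent on $\rsub(\lambda)$, any two invariant subspaces
  $M\subsetneq W\subset\rsub(\lambda)$ admit $x\in W\setminus M$ with
  $(T-\lambda)x\in M$. The choice $M=M_\lambda$,
  $W=M_\lambda^\Jorth\cap\rsub(\lambda)$ therefore shows that these two spaces
  coincide. If $W$ is neutral and invariant, the choice $M=W\cap M_\lambda$ shows
  that $W\subset M_\lambda$. If even $W=W^\Jorth\cap\rsub(\lambda)$, then
  $M_\lambda\subset W^\Jorth\cap\rsub(\lambda)=W$ as well.
\end{proof}

\begin{theo}\label{theo:class}
  Let $T$ be a nonnegative subordinate Hamiltonian satisfying \eqref{eq:hautus}.
  \begin{itemize}
  \item[(i)] The selfadjoint proper solutions $X$ correspond one-to-one to the
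    families of\, $T$-invariant subspaces $W_\lambda\subset\rsub(\lambda)$,
    $\Real\lambda>0$, by
    \begin{equation}\label{eq:graph}
      \Gamma(X)=\overline{\sum_{\Real\lambda>0}
      \Bigl(W_\lambda+\bigl(W_\lambda^\Jorth\cap\rsub(-\bar\lambda)\bigr)\Bigr)
      +\sum_{\Real\lambda=0}M_\lambda}.
    \end{equation}
  \item[(ii)] The solution $X_+$ given by $W_\lambda=\rsub(\lambda)$ is
    nonnegative, and the solution $X_-$ given by $W_\lambda=\{0\}$ is
    nonpositive.
  \item[(iii)] If\, $\ker(A-\lambda)\cap\ker C=\{0\}$ for $\Real\lambda\leq0$,
    then $\sigma(T)\cap i\bbR=\varnothing$ and $X_+$ is the only nonnegative
    selfadjoint proper solution.
  \end{itemize}
\end{theo}
\begin{proof}
  (i): Let $U$ be properly invariant with family
  $(W_\lambda)_{\lambda\in\sigma(T)}$. Then $U^\Jorth$ is properly invariant with
  family $(W_{-\bar\lambda}^\Jorth\cap\rsub(\lambda))$. By
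  Proposition~\ref{prop:synth}, $U=U^\Jorth$ holds if and only if the two
  families agree. By finite-dimensional duality and Lemma~\ref{lem:imag}, these
  $U$ are precisely the spaces on the right-hand side of \eqref{eq:graph}.

  It remains to prove that each such $U$ is a graph, i.e.\ that
  $U_0=U\cap(\{0\}\times H)$ is trivial. We start as in
  \cite[Theorem~6.3]{wyss}. Choose $t\in\bbR$ with
  $it\in\varrho(T)\cap\varrho(A)$. For $(0,w)\in U_0$ let
  $(u,v)=R_T(it)(0,w)\in U$, so that
  \[(A-it)u+Bv=0,\qquad Cu-(A^*+it)v=w.\]
  Neutrality of $U$ gives $0=(w|u)=(Cu|u)+(Bv|v)$. Hence $Bv=0$ and then $u=0$.
  This means that $U_0$ is properly invariant. If it were nontrivial, it would
  contain an eigenvector $(0,v)$ by Proposition~\ref{prop:synth}. Then $Bv=0$
  and $v$ is an eigenvector of $A^*$, which contradicts \eqref{eq:hautus}.

  (ii): Let $x_\pm=(u_\pm,v_\pm)\in\sum_{\pm\Real\lambda>0}\rsub(\lambda)$. The
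  function $x(t)=e^{tT}x_\pm$ is defined within a finite-dimensional invariant
  subspace and tends to zero as $t\to\mp\infty$. By \eqref{eq:krein},
  $[x(t)|x(t)]$ is nondecreasing, and so $\pm[x_\pm|x_\pm]\geq0$. For
  $x_0=(u_0,0)\in\sum M_\lambda$, the relation $\braket{x_\pm}{x_0}=0$ means
  $(v_\pm|u_0)=0$. Thus
  \begin{equation}\label{eq:x0}
    [x_\pm+x_0|x_\pm+x_0]=[x_\pm|x_\pm].
  \end{equation}
  These sums are dense in $\Gamma(X_\pm)$, whence $\pm X_\pm\geq0$.

  (iii): Suppose that $Tx=\lambda x$ with $\Real\lambda\leq0$ and
  $\Real\lambda\cdot[x|x]\leq0$. Then $Bv=Cu=0$ by \eqref{eq:krein}, and the two
  kernel conditions imply $x=0$. So there are no imaginary eigenvalues, and the
  graph of a nonnegative solution contains no eigenvector with $\Real\lambda<0$.
  Now apply (i).
\end{proof}

If all eigenvalues of $T$ are simple, the selfadjoint proper solutions are thus
obtained by selecting one eigenvalue from each pair $\lambda,-\bar\lambda$, just
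as for matrices.

\section{Bounded solutions}
\label{sec:bnd}

The next theorem needs no sign conditions, and $X$ need not be selfadjoint. We
write $\proj_1(u,v)=u$.

\begin{theo}\label{theo:potter}
  Let $T$ be a subordinate Hamiltonian. For a bounded operator $X:H\to H$ the
  following assertions are equivalent:
  \begin{itemize}
  \item[(i)] $X\mdef(A)\subset\mdef(A^*)$ and \eqref{eq:are} holds on $\mdef(A)$;
  \item[(ii)] $X$ is a proper solution;
  \item[(iii)] $\Gamma(X)$ is the closed linear span of Jordan chains of\, $T$.
  \end{itemize}
  Suppose that they hold and that $\log N(r,A_0)=o(r^{1-p})$. Let $Q_r$ be the
  orthogonal projection onto the finite-dimensional space
  $\proj_1\sum_{|\lambda|\leq r}(\Gamma(X)\cap\rsub(\lambda))$. Then
  \begin{equation}\label{eq:rate}
    \|u-Q_ru\|+\|Xu-XQ_ru\|\leq\frac cr\bigl(\|u\|+\|Au\|\bigr),
    \qquad u\in\mdef(A),\ r\geq1.
  \end{equation}
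\end{theo}
\begin{proof}
  The equivalence of (ii) and (iii) is Proposition~\ref{prop:synth}. Write
  $T=G+S$ as above, and let $z$ tend to infinity along a ray which is not one of
  the rays of $G$.

  (i)$\Rightarrow$(ii): By the closed graph theorem, $X$ is bounded on
  $\mdef(A_0)$. Hence $A+BX-A_0$ is $p$-subordinate to $A_0$, and \eqref{eq:SR}
  shows that $z\in\varrho(A+BX)\cap\varrho(T)$ for large $|z|$. The Riccati
  equation says that
  \[(T-z)\pmat{u\\Xu}=\pmat{(A+BX-z)u\\X(A+BX-z)u},\qquad u\in\mdef(A).\]
  Therefore $R_T(z)\Gamma(X)\subset\Gamma(X)$.

  (ii)$\Rightarrow$(i): The operator $Ku=\proj_1R_T(z)(u,Xu)$ maps $H$ into
  $\mdef(A)\cap X^{-1}\mdef(A^*)$ and satisfies
  \[(A_0-z)Ku=u-\proj_1SR_T(z)(u,Xu).\]
  Since $\|SR_T(z)\|\to0$, the right-hand side is invertible for large $|z|$. So
  $K$ maps onto $\mdef(A)$, and (i) follows.

  To prove \eqref{eq:rate} we may assume that $r$ is large. The growth assumption
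  allows us to take $s_{k+1}^-=s_k^+=2s_k^-$ in Theorem~\ref{theo:exp}. If $k$ is
  maximal with $r_k^+\leq r$, then $r_k^-\geq cr$. For $x=(u,Xu)$ the vector
  $\proj_1F_kx$ lies in the range of $Q_r$. Thus
  \[\|u-Q_ru\|\leq\|x-F_kx\|\leq\frac cr\bigl(\|x\|+\|Tx\|\bigr)
    \leq\frac cr\bigl(\|u\|+\|Au\|\bigr),\]
  and the boundedness of $X$ yields \eqref{eq:rate}.
\end{proof}

\begin{remark}
  Let $(u_j,v_j)$, $j=1,\dots,n$, be a basis of
  $\sum_{|\lambda|\leq r}(\Gamma(X)\cap\rsub(\lambda))$, and let
  $\Phi,\Psi:\bbC^n\to H$ have the columns $u_j$ and $v_j$. Then
  $XQ_r=\Psi(\Phi^*\Phi)^{-1}\Phi^*$. So \eqref{eq:rate} is an error estimate for
  the truncation of Potter's formula $X=\Psi\Phi^{-1}$. The order $r^{-1}$ cannot
  be improved, as is seen from $A=-A^*$, $B=C=X=I$.
\end{remark}

\begin{theo}\label{theo:willems}
  Let $T$ be a nonnegative subordinate Hamiltonian satisfying \eqref{eq:hautus}.
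  \begin{itemize}
  \item[(i)] Suppose that $X_+$ and $X_-$ are bounded and put $Z=X_+-X_-$. Then
    every selfadjoint proper solution $X$ is bounded and
    \[X=X_-+Z^{1/2}QZ^{1/2},\]
    where $Q$ is the orthogonal projection onto the closure of
    $Z^{1/2}\proj_1\sum_{\Real\lambda>0}W_\lambda$. In particular
    $X_-\leq X\leq X_+$. If $Z$ is uniformly positive, then \eqref{eq:willems}
    holds with the projection $P=Z^{-1/2}QZ^{1/2}$.
  \item[(ii)] If there is $\beta\geq1$ such that
    \[(Cv|v)+|\Real(Av|v)|\leq\beta\,(Bv|v),\qquad v\in\mdef(A),\]
    then $X_\pm$ are bounded and $\|X_\pm\|\leq2\beta$.
  \end{itemize}
\end{theo}
\begin{proof}
  (i): By \eqref{eq:graph}, $X$ has a core of vectors $u=u_++u_-+u_0$ whose three
  terms stem from the eigenvalues with positive, negative and zero real part.
  Here $Xu_\pm=X_\pm u_\pm$ and $Xu_0=X_\pm u_0=0$. Hence $(X-X_-)u=Zu_+$ and
  $Z^{1/2}u_0=0$. The symmetry of $X$ gives $(X_+u_+|u_-)=(u_+|X_-u_-)$, i.e.\
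  $(Zu_+|u_-)=0$, for all such $u_+$ and $u_-$. Therefore
  $QZ^{1/2}u=Z^{1/2}u_+$. The formula thus holds on the core, and then on $H$
  because $X$ is closed.

  (ii): Let $x(t)=(u(t),v(t))=e^{tT}x_\pm$ as in the proof of
  Theorem~\ref{theo:class}. From $v'=Cu-A^*v$ and \eqref{eq:krein} we obtain
  \[\Bigl|\frac{d}{dt}\|v\|^2\Bigr|\leq(Cu|u)+(Cv|v)+2|\Real(Av|v)|
    \leq\beta\,\frac{d}{dt}[x|x].\]
  Integration from $\mp\infty$ to $0$ yields
  $\|v_\pm\|^2\leq\beta\,|[x_\pm|x_\pm]|$. By \eqref{eq:x0}, this gives
  $\|X_\pm u\|^2\leq2\beta\|u\|\|X_\pm u\|$ for $u$ in a core for $X_\pm$.
\end{proof}

\section{Sharpness of the conditions}
\label{sec:sharp}

We begin with a model operator. It is a variant of the generator of the
Riemann--Liouville semigroup, a classical example of an operator with empty
spectrum \cite[\S23.16]{hille-phillips}.

\begin{lemma}\label{lem:model}
  Let $0\leq p<1$ and $\beta\geq1$. On $L^2(0,1)$ there are a selfadjoint
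  operator $G_0\geq\beta$ with compact resolvent and a symmetric operator $B_0$,
  which is $p$-subordinate to $G_0$, such that
  \begin{itemize}
  \item[(i)] $N(r,G_0)\leq\exp(r^{1-p}/\beta)$ for all $r>0$;
  \item[(ii)] $(B_0u|u)\geq\beta\,(G_0^pu|u)$ for $u\in\mdef(G_0)$;
  \item[(iii)] $iG_0+B_0$ has empty spectrum, and its resolvent leaves
    $L^2(\tau,1)$ invariant for $0\leq\tau\leq1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $q=1/(1-p)$ and
  \[\psi(z)=\bigl(\log(z+e^{6q})-i\pi\bigr)^q,\qquad\Real z\geq0.\]
  The base of this power is $\ell-i\vartheta$ with $\ell\geq6q$ and
  $\pi/2<\vartheta<3\pi/2$, so $-\pi/4\leq\arg\psi<0$. Writing
  $\psi(i\xi)=g(\xi)-ik(\xi)$ with real $g$ and $k$, we thus have
  \[g(\xi)\asymp\log^q(2+|\xi|),\qquad k(\xi)\asymp g(\xi)^p,\qquad\xi\in\bbR.\]
  Let $D=-i\,d/dx$ on $L^2(\bbR)$, and let $P$ be multiplication by the indicator
  function of $(0,1)$. The weight $g^2$ satisfies the Muckenhoupt condition
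  $A_2$, so the Hilbert transform is bounded on $L^2(g^2d\xi)$, see \cite{hmw}.
  Hence $P$ is bounded on $\mdef(g(D))$ with the norm $\|g(D)u\|$. On
  $\mdef(g(D))\cap L^2(0,1)$ we define
  \[G_0=Pg(D),\qquad B_0=Pk(D),\qquad L=G_0-iB_0=P\psi(iD).\]

  A multiplier $\varphi(iD)$ with $\varphi$ bounded and holomorphic in the right
  half-plane is causal: it preserves the property of vanishing on
  $(-\infty,\tau)$. This applies to $1/\psi$, and by approximation with
  $\psi/(1+\eps\psi)$ also to $\psi$. It follows that $L$ is invertible with
  $L^{-1}=P\psi(iD)^{-1}$, that $L^{-1}$ leaves each $L^2(\tau,1)$ invariant, and
  that $\|g(D)u\|\leq c\|Lu\|$.

  The function $1/\psi$ is a uniform limit of polynomials in $(1+z)^{-1}$ without
  constant term. By causality, $L^{-1}$ is the norm limit of the same polynomials
  in the Volterra operator $P(1+iD)^{-1}$. So $L^{-1}$ is compact and
  quasinilpotent, and (iii) holds for $iL=iG_0+B_0$.

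  H\"older's inequality gives $\|B_0u\|\leq c\|u\|^{1-p}\|g(D)u\|^p$. Thus
  $G_0=L+iB_0$ is the sum of an m-accretive operator and an accretive one of
  relative bound zero, and hence m-accretive. Being symmetric, it is selfadjoint.
  We have $G_0\geq\inf g>0$ and $\|G_0u\|\asymp\|g(D)u\|$. So $G_0$ has a compact
  resolvent and $B_0$ is $p$-subordinate to it. Next,
  $\|G_0Pu\|\leq c\|g(D)u\|$ for all $u\in\mdef(g(D))$. Interpolation (the
  Heinz--Kato inequality) yields $\|G_0^{p/2}Pu\|\leq c\|g(D)^{p/2}u\|$, and
  therefore $(B_0u|u)\geq c\,(G_0^pu|u)$.

  Let $u_j$ be orthonormal eigenfunctions of $G_0$ with eigenvalues at most $r$.
  At least half of the mass of each $|\hat u_j|^2$ lies in the set
  $\{g\leq2r\}$, and $\sum_j|\hat u_j(\xi)|^2\leq1/(2\pi)$ by Bessel's
  inequality. Hence $N(r,G_0)\leq|\{g\leq2r\}|/\pi\leq\exp(cr^{1-p})$.

  Multiplying $G_0$ and $B_0$ by the same sufficiently large constant, we obtain
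  $G_0\geq\beta$, (i) and (ii).
\end{proof}

\begin{theo}\label{theo:sharp}
  Let $A=iG$, where $G\geq I$ is selfadjoint with compact resolvent, and let
  $0\leq p<1$. The following assertions are equivalent:
  \begin{itemize}
  \item[(i)] The eigenvalues of\, $G$ satisfy \eqref{eq:cond}.
  \item[(ii)] For every $p$-subordinate $S$, the operator $A+S$ has an expansion
    with overlapping parentheses.
  \item[(iii)] For every $p$-subordinate $S$, the generalised eigenvectors of
    $A+S$ are complete.
  \item[(iv)] For all uniformly positive $p$-subordinate $B$ and $C$, a bounded
    selfadjoint solution of \eqref{eq:are} on $\mdef(A)$ is determined by the
    generalised eigenvectors of\, $T$ in its graph.
  \end{itemize}
\end{theo}
\begin{proof}
  Theorems~\ref{theo:exp} and~\ref{theo:potter} give
  (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv). Suppose that
  (i) fails. Then there are $a,\eps>0$ such that $n_a(s)\geq e^{\eps s}$ for all
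  large $s$. We show that (iii) and (iv) fail.

  Take $G_0$, $B_0$ from Lemma~\ref{lem:model}. Let $\mu_1\leq\mu_2\leq\dots$ be
  the eigenvalues of $G_0$ and $s_j=\mu_j^{1-p}$. Then $j\leq e^{s_j/\beta}$ and
  $s_j\geq\beta^{1-p}$. If $\beta$ is large, we thus have $n_a(s_j\pm a)\geq2j$
  for all $j$. From an orthonormal basis of eigenvectors of $G$ we can therefore
  select, one after the other, distinct elements $e_j^\pm$ whose eigenvalues
  satisfy
  \[\mu_j^-\leq\mu_j\leq\mu_j^+,\qquad
    \bigl|(\mu_j^\pm)^{1-p}-s_j\bigr|\leq2a.\]
  Then $\mu_j^+-\mu_j^-\leq c_3\mu_j^p$ with a constant $c_3$ depending only on
  $a$ and $p$. We may assume $\beta\geq c_3+1$.

  Choose unit vectors $e_j\in\mspan\{e_j^-,e_j^+\}$ with $(Ge_j|e_j)=\mu_j$. Let
  $H_0$ be their closed span and $Q$ the orthogonal projection onto $H_0$. We
  identify $H_0$ with $L^2(0,1)$ in such a way that $QG|_{H_0}=G_0$. Let
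  $\Lambda$ be the selfadjoint operator which equals $\mu_j$ on
  $\mspan\{e_j^-,e_j^+\}$ and $G$ on the remaining basis vectors. It commutes
  with $Q$, and $\mdef(\Lambda)=\mdef(G)$. The operator $Y=(I-Q)GQ$ acts in the
  same two-dimensional spaces, with norm at most $c_3\mu_j^p$. Consequently
  \[B=B_0Q+\beta\Lambda^p(I-Q)+i(Y^*-Y)\]
  is symmetric and $p$-subordinate to $G$, and
  $B\geq(\beta-c_3)\Lambda^p\geq I$. For $u\in H_0\cap\mdef(G)$ we have
  \[(A+B)u=iG_0u+iYu+B_0u-iYu=(iG_0+B_0)u.\]
  Hence the resolvent of $A+B$ leaves the subspaces $H_\tau=L^2(\tau,1)$
  invariant and is entire on $H_0$. All Riesz projections of $A+B$ thus vanish on
  $H_0$. So the generalised eigenvectors of $A-B=-(A+B)^*$ are orthogonal to
  $H_0$, and (iii) fails.

  Now let $C=B$. Then $T$ acts on the vectors $(u,\pm u)$ as $A\pm B$. Let
  $X_\tau$ be equal to $I$ on $H_\tau$ and to $-I$ on $H_\tau^\perp$. Its graph
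  \[\Gamma(X_\tau)=\{(u,u)\,|\,u\in H_\tau\}\oplus
    \{(u,-u)\,|\,u\in H_\tau^\perp\}\]
  is properly invariant. The implication (ii)$\Rightarrow$(i) in
  Theorem~\ref{theo:potter} does not use \eqref{eq:cond}: a properly invariant
  graph which $R_T(z)$ maps onto $\{(u,Xu)\,|\,u\in\mdef(A)\}$ is $T$-invariant.
  So each $X_\tau$, $0\leq\tau\leq1$, solves \eqref{eq:are} on $\mdef(A)$. The
  generalised eigenvectors in $\Gamma(X_\tau)$ are the vectors $(u,-u)$ with $u$
  a generalised eigenvector of $A-B$. They do not depend on $\tau$, and (iv)
  fails.
\end{proof}

The logarithm in Corollary~\ref{coroll:poly} is needed as soon as the exponent in
\eqref{eq:mm} is increased:

\begin{prop}\label{prop:width}
  Let $0\leq p<1$ and $\alpha>1-p$. There are a selfadjoint operator $G$ with
  $N(r,G)=O(r^\alpha)$, a $p$-subordinate operator $S$ and a constant $c>0$ such
  that every expansion with overlapping parentheses for $G+S$ satisfies
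  $r_k^+-r_k^-\geq c\,(r_k^-)^p\log r_k^-$ for almost all $k$.
\end{prop}
\begin{proof}
  For $n\geq2$ let $J$ be the nilpotent backward shift on $\bbC^n$ and
  $M=\sum_{l\geq1}J^l/l$. This is a Toeplitz matrix with symbol
  $-\log(1-e^{i\theta})$. Hence $\|\Imag M\|\leq\pi/2$ and $\Real M\geq-\log2$.
  Put $\xi=1-n^{-1/2}$, $\tau=\sum_{l\geq1}\xi^l/l=\frac12\log n$ and
  $y=(1,\xi,\dots,\xi^{n-1})$. From $\|(J-\xi)y\|=\xi^n$ we get
  $\|(J^l-\xi^l)y\|\leq l\xi^n$. Since $\sum_{l\geq n}\xi^l/l\leq\xi^n$, it
  follows that $\|(M-\tau)y\|\leq ne^{-\sqrt n}\|y\|$. So there is a unit vector
  $v$ with $\|(M-\tau)^{-1}v\|\geq e^{\sqrt n}/n$.

  Let $q=1/(1-p)$, $\eps=\alpha q-1$ and $n_j=1+\lceil j^\eps\rceil$. With the
  corresponding $M_j,\tau_j,v_j$ consider
  \[T=\bigoplus_{j\geq1}\left(j^q+j^{q-1}\pmat{M_j&v_j\\0&\tau_j}\right).\]
  Let $G$ be the direct sum of the real parts of these blocks. Then $S=T-G$ is
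  $p$-subordinate to $G$ because $q-1=pq$, and $N(r,G)=O(r^\alpha)$. The $j$-th
  block has the eigenvalues $j^q$ and $j^q+j^{q-1}\tau_j$. If an overlap
  $[r_k^-,r_k^+]$ lies between them, then $F_k$ maps the vector $(0,1)$ of this
  block to $((M_j-\tau_j)^{-1}v_j,0)$. As the $F_k$ are uniformly bounded, this
  can happen for finitely many $j$ only. For large $k$ and
  $j^q<r_k^-\leq(j+1)^q$ we thus have $r_k^+\geq j^q+\frac\eps2j^{q-1}\log j$,
  which implies the assertion.
\end{proof}

\section{Examples}
\label{sec:exam}

In the first three examples, $\mathcal O\subset\bbR^d$ is a bounded domain of
arbitrary dimension $d$ and $\Delta$ is the Dirichlet Laplacian on it. Since
$N(r,\Delta)=O(r^{d/2})$, Corollary~\ref{coroll:poly} and the estimate
\eqref{eq:rate} are available in each case. The last example shows the role of
the compact resolvent.

\begin{example}
  Let $H=L^2(\mathcal O)$ and
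  \[Au=e^{i\theta}\Delta u+a_1\cdot\nabla u+a_0u\]
  with $\theta\in\bbR$ and complex coefficients $a_1\in W^{1,\infty}$,
  $a_0\in L^\infty$. This includes convection--diffusion and Schr\"odinger
  operators. Let $B$ and $C$ be multiplication by bounded nonnegative functions,
  each of them positive on some nonempty open set. Then $T$ is a nonnegative
  subordinate Hamiltonian with $p=1/2$; condition \eqref{eq:mm} would require
  $d=1$. By unique continuation, no eigenfunction of $A$ or $A^*$ vanishes on an
  open set. So all parts of Theorem~\ref{theo:class} apply. There is a continuum
  of selfadjoint proper solutions, all given by \eqref{eq:graph}, and exactly one
  of them is nonnegative.
\end{example}

\begin{example}
  For the wave equation let $H=H_0^1(\mathcal O)\times L^2(\mathcal O)$ with the
  energy norm and
  \[A=\pmat{0&I\\\Delta&0},\qquad B=\pmat{0&0\\0&g_1},\qquad
    C=\pmat{0&0\\0&g_2},\]
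  where $g_1\in L^\infty$ is positive on a nonempty open set and
  $0\leq g_2\leq\beta g_1$ with some $\beta\geq1$. Here $A$ is skew-selfadjoint,
  $p=0$, and \eqref{eq:hautus} holds. By Theorems~\ref{theo:potter}
  and~\ref{theo:willems}, formula \eqref{eq:graph} parametrises exactly the
  bounded selfadjoint solutions of \eqref{eq:are} on $\mdef(A)$, and all of them
  lie between $X_-$ and $X_+$.
\end{example}

\begin{example}
  Let $\partial\mathcal O$ be smooth, $H=L^2(\mathcal O)$, and
  \[A=i\Delta^2,\qquad Bu=-\operatorname{div}(g_1\nabla u),\qquad
    Cu=-\operatorname{div}(g_2\nabla u),\]
  with $\mdef(B)=\mdef(C)=\mdef(\Delta)$ and strictly positive
  $g_1,g_2\in C^1(\overline{\mathcal O})$. All coefficients of \eqref{eq:are} are
  unbounded, and $p=1/2$. The hypothesis of Theorem~\ref{theo:willems}(ii) is
  satisfied. So \eqref{eq:graph} again lists all bounded selfadjoint solutions on
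  $\mdef(A)$, and there is a continuum of them.
\end{example}

\begin{example}
  Let $H=L^2(\bbR)$, $A=d/dx$ and $B=C=I$. For multiplication by a smooth
  function $\chi$, equation \eqref{eq:are} reads $\chi'=\chi^2-1$. Besides
  $X_\pm=\pm I$ it has the solution $\chi(x)=-\tanh x$. The corresponding
  operator $X$ is bounded and selfadjoint and maps $\mdef(A)$ into
  $\mdef(A^*)$. Since $X^2\neq I$, it is not of the form $X_+P+X_-(I-P)$ with a
  projection $P$. Thus the second relation in \eqref{eq:willems} can fail if $A$
  has continuous spectrum, even for skew-selfadjoint $A$ and bounded, uniformly
  positive $B$ and $C$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{agranovich}
M.~S. Agranovich, On series with respect to root vectors of operators associated
with forms having symmetric principal part, \emph{Funct. Anal. Appl.} 28 (1994),
151--167.

\bibitem{gohberg-krein}
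I.~C. Gohberg, M.~G. Krein, \emph{Introduction to the Theory of Linear
Nonselfadjoint Operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{haase}
M.~Haase, A decomposition theorem for generators of strongly continuous groups on
Hilbert spaces, \emph{J. Operator Theory} 52 (2004), 21--37.

\bibitem{hille-phillips}
E.~Hille, R.~S. Phillips, \emph{Functional Analysis and Semi-Groups}, Amer. Math.
Soc., Providence, 1957.

\bibitem{hmw}
R.~Hunt, B.~Muckenhoupt, R.~Wheeden, Weighted norm inequalities for the conjugate
function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973),
227--251.

\bibitem{iftime-zwart-curtain}
O.~V. Iftime, H.~J. Zwart, R.~F. Curtain, A representation of all solutions of
the control algebraic Riccati equation for infinite-dimensional systems,
\emph{Internat. J. Control} 78 (2005), 505--520.

\bibitem{ji-wang}
K.~Ji, Z.~Wang, Riccati equations and the third problem of Halmos,
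arXiv:2610.39605.

\bibitem{kuiper-zwart}
C.~R. Kuiper, H.~J. Zwart, Connections between the algebraic Riccati equation and
the Hamiltonian for Riesz-spectral systems, \emph{J. Math. Systems Estim.
Control} 6 (1996).

\bibitem{lancaster-rodman}
P.~Lancaster, L.~Rodman, \emph{Algebraic Riccati Equations}, Oxford University
Press, 1995.

\bibitem{langer-ran-rotten}
H.~Langer, A.~C.~M. Ran, B.~A. van de Rotten, Invariant subspaces of infinite
dimensional Hamiltonians and solutions of the corresponding Riccati equations,
\emph{Oper. Theory Adv. Appl.} 130 (2002), 235--254.

\bibitem{levin}
B.~Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc.,
Providence, 1980.

\bibitem{lidskii}
V.~B. Lidskii, Summability of series in terms of the principal vectors of
non-selfadjoint operators, \emph{Trudy Moskov. Mat. Obshch.} 11 (1962), 3--35.

\bibitem{lyubich-matsaev}
Yu.~I. Lyubich, V.~I. Matsaev, On operators with a separable spectrum,
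\emph{Mat. Sb.} 56 (1962), 433--468.

\bibitem{markus-synth}
A.~S. Markus, The problem of spectral synthesis for operators with point
spectrum, \emph{Math. USSR-Izv.} 4 (1970), 670--696.

\bibitem{markus}
A.~S. Markus, \emph{Introduction to the Spectral Theory of Polynomial Operator
Pencils}, Amer. Math. Soc., Providence, 1988.

\bibitem{martensson}
K.~M\aa rtensson, On the matrix Riccati equation, \emph{Inform. Sci.} 3 (1971),
17--49.

\bibitem{matsaev-mogulskii}
V.~I. Matsaev, E.~Z. Mogul'skii, On the completeness of weak perturbations of
selfadjoint operators, \emph{Zap. Nauchn. Sem. LOMI} 56 (1976), 90--103.

\bibitem{mityagin-siegl}
B.~Mityagin, P.~Siegl, Local form-subordination condition and Riesz basisness of
root systems, arXiv:1608.00224.

\bibitem{mityagin-siegl2}
B.~Mityagin, P.~Siegl, Riesz property in the case of multiple eigenvalues,
arXiv:2605.04659.

\bibitem{potter}
J.~E. Potter, Matrix quadratic solutions, \emph{SIAM J. Appl. Math.} 14 (1966),
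496--501.

\bibitem{shkalikov}
A.~A. Shkalikov, Perturbations of self-adjoint and normal operators with discrete
spectrum, \emph{Russian Math. Surveys} 71 (2016), 907--964.

\bibitem{tretter-wyss}
C.~Tretter, C.~Wyss, Dichotomous Hamiltonians with unbounded entries and
solutions of Riccati equations, \emph{J. Evol. Equ.} 14 (2014), 121--153.

\bibitem{willems}
J.~C. Willems, Least squares stationary optimal control and the algebraic Riccati
equation, \emph{IEEE Trans. Automat. Control} 16 (1971), 621--634.

\bibitem{wyss-psub}
C.~Wyss, Riesz bases for $p$-subordinate perturbations of normal operators,
\emph{J. Funct. Anal.} 258 (2010), 208--240.

\bibitem{wyss}
C.~Wyss, Hamiltonians with Riesz bases of generalised eigenvectors and Riccati
equations, arXiv:1005.5336.

\bibitem{wyss-dichot}
C.~Wyss, Dichotomous Hamiltonians and Riccati equations for systems with
unbounded control and observation operators, arXiv:1907.05806.

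\bibitem{xu-yung}
G.~Q. Xu, S.~P. Yung, The expansion of a semigroup and a Riesz basis criterion,
\emph{J. Differential Equations} 210 (2005), 1--24.

\bibitem{zwart}
H.~Zwart, Riesz basis for strongly continuous groups, \emph{J. Differential
Equations} 249 (2010), 2397--2408.

\end{thebibliography}

\end{document}
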